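# A Separation in Non-Convex Gradient Models: Jump Oracles and Log-Sobolev Inequalities at Every Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gradient interface models with non-convex potentials, outside the perturbative regimes of high and low temperature. We consider the uniformly elliptic potentials that are Gaussian scale mixtures at every temperature, and give a one-variable criterion that separates two behaviors. When it holds, the Brascamp–Lieb inequality is valid for all observables, on every graph and at every temperature, with a constant depending only on the potential. Under a moment condition we also obtain a log-Sobolev inequality, of the optimal order $L^2$ on a box of side $L$. When the criterion is strictly violated, the Brascamp–Lieb constant is exponential in the dimension for some systems of linear forms. We further prove uniqueness of the zero-tilt gradient Gibbs measure, including for heavy-tailed potentials. The functional inequalities come from a proximal sampler whose auxiliary variable is a jump process.

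## 1 Introduction

The gradient model assigns to a height function $\phi$ on a graph the weight $\exp(-\beta\sum_e V(\nabla_e\phi))$. It is a basic model of random surfaces and elastic solids. For uniformly convex $V$, the inequalities of Brascamp and Lieb (1976) and Bakry and Émery (1985) control its fluctuations and its dynamics. In that case there is one ergodic Gibbs measure for each tilt (Funaki and Spohn, 1997).

Extending this theory to non-convex $V$ is a long-standing problem. The main approaches are (i) restoring convexity at high temperature (Cotar, Deuschel and Müller, 2009; Cotar and Deuschel, 2012), (ii) renormalization at low temperature and small tilt (Adams, Kotecký and Müller, 2016), and (iii) writing $e^{-\beta V}$ as a mixture of Gaussians (Biskup and Spohn, 2011). The first two are perturbative. The third gives variance bounds for linear observables and scaling limits, but does not exclude phase transitions. Indeed, Biskup and Kotecký (2007) found a mixture of two Gaussians with two coexisting zero-tilt phases. This leaves two questions.

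> **Q1.** Which non-convex potentials satisfy Brascamp–Lieb and log-Sobolev inequalities, for all observables and at every temperature?

> **Q2.** Which non-convex potentials have a unique zero-tilt phase at every temperature?

We approach Q1 with an idea of He, Mousavi-Hosseini, Balasubramanian and Erdogdu (2024). They replace the Gaussian auxiliary variable of the proximal sampler by the value of a jump process. Differentiating a divergence in the time of that process produces a non-local Dirichlet form. We do the same with a subordinator whose jumps stiffen the edges. Our contributions are as follows.

- *Functional inequalities.* Theorems 2.1 and 2.2 give Brascamp–Lieb and log-Sobolev inequalities when an explicit constant $c=c(V)$ is positive.
- *A matching obstruction.* Theorem 2.3 shows that the first inequality fails exponentially, for some systems of linear forms, when $c<0$.
- *Uniqueness.* Theorem 3.1 gives uniqueness on $\mathbb Z^d$ when $c>0$, and also for Gaussian mixtures with $sV'(s)$ nondecreasing.

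| Range of $b/a$ | $V$ | Worst-case Brascamp–Lieb constant |
|---|---|---|
| $b/a<e^{3/2}/2\approx2.24$ | uniformly convex | bounded (classical) |
| $e^{3/2}/2<b/a<5^{5/2}\approx55.9$ | non-convex | bounded (Theorem 2.1) |
| $b/a>5^{5/2}$ | non-convex | $e^{\Omega(n)}$ (Theorem 2.3) |

**Table 1.** The separation for $V(s)=as^2/2+b(1-e^{-s^2/2})$. The worst case is over all linear forms and weights in dimension $n$.

**Related works.** Brydges and Spencer (2012) and Ye (2019) treat $V=(1+s^2)^\alpha$ using convexity in logarithmic mixing variables. They obtain moment bounds, and Ye also obtains scaling limits. Buchholz (2021) proves the FKG property of the mixing variables and uniqueness for two-point mixtures outside an exceptional set of parameters. Sellke (2024) combines FKG with Gaussian correlation to prove localization for monotone potentials. Recent work of Buchholz, Cotar and Schweiger, which we cite from memory, extends the mixture approach to scaling limits and variance estimates when $V'(s)\ge as$. Ellipticity alone cannot give our conclusions, by the Biskup–Kotecký example and Theorem 2.3. Barthe and Klartag (2020) bound Poincaré constants of even log-concave perturbations of products of Gaussian mixtures. To our knowledge, no earlier result gives a log-Sobolev inequality of the optimal order for non-convex gradient models at every temperature.

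Tracking variance and entropy along an observation process, and controlling entropy through tilts, follows Chen and Eldan (2022). Bounding an eigenvalue by a total influence is due to Anari, Liu and Oveis Gharan (2020). Bauerschmidt and Dagallier (2024) similarly derive log-Sobolev inequalities from susceptibility bounds.

## 2 The Jump Proximal Sampler

A *design* is a finite family $(v_e,\beta_e)_{e\in E}$ of vectors spanning $\mathbb R^n$ and positive weights. With $\eta_e=\langle v_e,\phi\rangle$, the target is
$$\mu(d\phi)\propto\exp\Big(-\sum_e\beta_eV(\eta_e)\Big)d\phi .$$
The gradient model on a graph with zero boundary values corresponds to $\eta_e=\nabla_e\phi$. For $\kappa\in(0,\infty)^E$, put
$$\Delta_\kappa=\sum_e\kappa_ev_ev_e^\top,\qquad R_e(\kappa)=\langle v_e,\Delta_\kappa^{-1}v_e\rangle,\qquad \mathcal D(f)=\mathbb E_\mu\langle\nabla f,\Delta_\beta^{-1}\nabla f\rangle .$$

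**Assumption 2.1.** There are $a>0$ and a measure $\Lambda$ on $(0,\infty)$, with $b:=\int z\,\Lambda(dz)\in(0,\infty)$, such that
$$V(s)=\tfrac a2s^2+V_0(s),\qquad V_0(s)=\int(1-e^{-zs^2/2})\,\Lambda(dz).$$

**Remark 2.1.** Up to additive constants, these are exactly the non-quadratic potentials such that $V'(s)/s$ is bounded above and away from zero, and $e^{-\beta V}$ is a centered Gaussian mixture for every $\beta>0$. This is the Bernstein–Schoenberg correspondence (Schilling, Song and Vondraček, 2012).

Let $Z$ be a standard Gaussian, and define
$$H(R)=\mathbb E\big[\sqrt RZ\,V'(\sqrt RZ)\big],\qquad c=\inf_{R\ge0}H'(R).$$
A direct computation gives
$$H'(R)=a+\int z\,\vartheta(zR)\,\Lambda(dz),\qquad \vartheta(u)=\frac{1-u/2}{(1+u)^{5/2}}\in[-1,1].\tag{1}$$
Since $H'(R)\to a$ at infinity, we have $c\le a$. Also, $c>0$ exactly when $H'>0$ everywhere.

Let $\rho_t$ be the law at time $t$ of the subordinator with Lévy measure $\Lambda$, so that $\int e^{-ws^2/2}\rho_t(dw)=e^{-tV_0(s)}$.

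> **Algorithm 1 (jump proximal sampler).** Repeat:
> 1. Given $\phi$, draw independently $W_e\sim e^{\beta_eV_0(\eta_e)-w\eta_e^2/2}\rho_{\beta_e}(dw)$.
> 2. Given $W$, draw $\phi\sim\mathcal N(0,\Delta_{a\beta+W}^{-1})$.

This is the usual two-block Gibbs sampler for a Gaussian mixture. Its spectral gap is $\gamma=\inf_f\mathbb E\operatorname{Var}(f(\phi)\mid W)/\operatorname{Var}_\mu f$.

### 2.1 Convergence guarantees

The next two results are proved in Appendix A.

**Theorem 2.1.** *Suppose Assumption 2.1 holds and $c>0$. For every design, $\gamma\ge e^{-b/(2c)}$, and every smooth $f\in L^2(\mu)$ satisfies*
$$\operatorname{Var}_\mu f\le a^{-1}e^{b/(2c)}\,\mathcal D(f).$$

**Theorem 2.2.** *Suppose in addition that $\beta_e\ge\beta_0>0$ for all $e$, and that $b_*:=\int z\,(1+\frac z{a\beta_0})^{1/2}\Lambda(dz)<\infty$. Then*
$$\operatorname{Ent}_\mu(f^2)\le4a^{-1}e^{3b_*/c}\,\mathcal D(f).$$

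**Corollary 2.1.** *Suppose Assumption 2.1 holds and $c>0$. Consider the gradient model on $\{1,\dots,L\}^d$ with zero boundary values, at any $\beta>0$. Let $\lambda_L=2d(1-\cos\frac\pi{L+1})$. The spectral gap of its Langevin dynamics lies between $ae^{-b/(2c)}\beta\lambda_L$ and $(a+b)\beta\lambda_L$. If $\int z^{3/2}\Lambda(dz)<\infty$, then for fixed $\beta$ and $d$ its log-Sobolev constant is of order $L^2$.*

### 2.2 Illustrative examples

If $sV_0'(s)$ is nondecreasing on $(0,\infty)$, then $c=a$. Hence both theorems apply, for every $a>0$, to
$$\tfrac a2s^2+\log(1+s^2)\qquad\text{and}\qquad\tfrac a2s^2+(1+s^2)^\alpha-1,\quad0<\alpha<\tfrac12 .$$
The subordinators are the gamma and tempered stable processes. Both potentials are non-convex for small $a$, and the ratio $-\inf V''/a$ can be arbitrarily large.

For the potential in Table 1, $\Lambda=b\delta_1$. The minimum of $\vartheta$ is $\vartheta(4)=-5^{-5/2}$, so $c=a-5^{-5/2}b$.

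### 2.3 Lower bounds

The following converse is proved in Appendix B.

**Theorem 2.3.** *Suppose Assumption 2.1 holds and $c<0$. There is $\delta>0$ such that, for every large $n$, some design in $\mathbb R^n$ and some bounded smooth nonconstant $f$ satisfy $\operatorname{Var}_\mu f\ge e^{\delta n}\mathcal D(f)$. For this design, $\gamma\le e^{-\delta n}/a$.*

## 3 Uniqueness of the Gradient Gibbs Measure

We now turn to Q2 on $\mathbb Z^d$, $d\ge2$, and absorb $\beta$ into $V$. A *gradient Gibbs measure* is a law of $\eta=\nabla\phi$ with the following property. For every finite $B$, given the heights outside $B$ modulo a constant, the heights in $B$ have density proportional to $\exp(-\sum_{e\cap B\neq\emptyset}V(\eta_e))$. We call it a *zero-tilt phase* if it is translation invariant and ergodic, with $\mathbb E\eta_e^2<\infty$ and $\mathbb E\eta_e=0$.

**Assumption 3.1.** The function $e^{-V}$ is integrable and equals $\int e^{-\kappa s^2/2}\rho(d\kappa)$, where $\rho$ is a finite measure on $(0,\infty)$ with finite first moment. Moreover, one of the following holds:

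1. $sV'(s)$ is nondecreasing on $(0,\infty)$;
2. $V$ satisfies Assumption 2.1 with $c>0$.

**Theorem 3.1.** *Under Assumption 3.1 there is at most one zero-tilt phase. There is exactly one if $\int s^2e^{-V}ds<\infty$.*

The proof is in Appendix C. The second condition is invariant under $V\mapsto\beta V$. The first covers $\beta(1+s^2)^\alpha$ for all $\beta>0$ and $0<\alpha\le1$. It also covers the heavy-tailed potentials $\beta\log(1+s^2)$ for $\beta>1/2$.

## 4 Overview of Proof Techniques

**Upper bounds.** A Gaussian observation of $\phi$ creates an external field. For non-convex $V$, a suitable field makes even a single height bimodal at large $\beta$. Covariance bounds that are uniform in the field therefore cannot give Theorem 2.1. Revealing the jumps of $W$ instead only stiffens edges, so every conditional law remains a centered Gaussian mixture.

Along this flow, variance is lost at a rate given by a non-local Dirichlet form. He et al. bound their form from below, because their process adds noise. Our process adds information, so we need an upper bound. By FKG, one jump decreases the variance of every edge. By equipartition, the total decrease, measured through $H$, is at most one. If $H'\ge c$, this bounds the total influence of a jump by $b/(2c)$.

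**Lower bounds and uniqueness.** If $H$ is not monotone, equipartition can hold at two different scales, and a rotation-invariant design realizes both. If $H$ is increasing, equipartition forces two stochastically ordered states to coincide.

## 5 Discussion

Within Assumption 2.1, the sign of $c$ decides whether the Brascamp–Lieb inequality holds uniformly over designs, except in the untreated case $c=0$. Several questions remain open.

1. The designs in Theorem 2.3 are not lattices. We do not claim that $c>0$ is necessary on $\mathbb Z^d$.
2. Our functional inequalities need $a>0$, although Theorem 3.1 does not.
3. We do not treat nonzero tilts or potentials that are not Gaussian mixtures.

## References

- Adams, Kotecký, Müller (2016). Strict convexity of the surface tension for non-convex potentials. arXiv:1606.09541.
- Anari, Liu, Oveis Gharan (2020). Spectral independence in high-dimensional expanders and applications to the hardcore model. *FOCS*.
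- Bakry, Émery (1985). Diffusions hypercontractives. *Sém. Probab. XIX*.
- Barthe, Klartag (2020). Spectral gaps, symmetries and log-concave perturbations. arXiv:1907.01823.
- Bauerschmidt, Dagallier (2024). Log-Sobolev inequality for near critical Ising models. *Comm. Pure Appl. Math.*
- Biskup, Kotecký (2007). Phase coexistence of gradient Gibbs states. *Probab. Theory Relat. Fields*.
- Biskup, Spohn (2011). Scaling limit for a class of gradient fields with nonconvex potentials. *Ann. Probab.*
- Brascamp, Lieb (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.*
- Brydges, Spencer (2012). Fluctuation estimates for sub-quadratic gradient field actions. *J. Math. Phys.*
- Buchholz (2021). Phase transitions for a class of gradient fields. *Probab. Theory Relat. Fields*.
- Chen, Eldan (2022). Localization schemes. *FOCS*.
- Cotar, Deuschel (2012). Decay of covariances, uniqueness of ergodic component and scaling limit for a class of $\nabla\phi$ systems with non-convex potential. *Ann. Inst. H. Poincaré Probab. Statist.*
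- Cotar, Deuschel, Müller (2009). Strict convexity of the free energy for a class of non-convex gradient models. *Comm. Math. Phys.*
- Funaki, Spohn (1997). Motion by mean curvature from the Ginzburg–Landau $\nabla\phi$ interface model. *Comm. Math. Phys.*
- He, Mousavi-Hosseini, Balasubramanian, Erdogdu (2024). A separation in heavy-tailed sampling: Gaussian vs. stable oracles for proximal samplers. arXiv.
- Karlin, Rinott (1980). Classes of orderings of measures and related correlation inequalities I. *J. Multivariate Anal.*
- Schilling, Song, Vondraček (2012). *Bernstein Functions*. De Gruyter.
- Sellke (2024). Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality. arXiv:2402.18737.
- Ye (2019). Models of gradient type with sub-quadratic actions. *J. Math. Phys.*

## A Proofs for the Jump Proximal Sampler

### A.1 Preliminaries

Each $R_e$ is nonincreasing in every coordinate of $\kappa$, and
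$$\kappa_eR_e\le1,\qquad\sum_e\kappa_eR_e=n.\tag{2}$$

We use the following form of the FKG inequality (Karlin and Rinott, 1980). Suppose a probability measure has a log-supermodular density with respect to a product measure on a product of intervals. Then any two bounded nondecreasing functions have nonnegative covariance. This applies to the density $\det(\Delta_\kappa)^{-1/2}$, because
$$\partial_e\partial_{e'}\log\det\Delta_\kappa=-\langle v_e,\Delta_\kappa^{-1}v_{e'}\rangle^2\le0 .$$

**Reduction to finite $\Lambda$.** Restrict $\Lambda$ to $z\ge1/j$ and let $j\to\infty$. The constants $b$ and $b_*$ converge, and so does $c$, by (1). The measures $\mu$ converge in total variation, since all the potentials are at least $as^2/2$. The joint laws of $(\phi,W)$ converge weakly.

Both functional inequalities therefore pass to the limit for bounded $f$ with bounded gradient, and then extend by approximation. The bound on $\gamma$ also passes to the limit, since it is equivalent to $\operatorname{Corr}(f(\phi),g(W))^2\le1-e^{-b/(2c)}$ for all bounded continuous $f,g$. So we assume that $\Lambda$ is finite.

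**Notation.** Let $\Xi=E\times(0,\infty)$ and $N(e,dz)=\beta_e\Lambda(dz)$. For $\xi=(e,z)$, put $k_\xi(\phi)=e^{-z\eta_e^2/2}$. For a probability measure $m$, write $m^\xi=k_\xi m/m(k_\xi)$.

### A.2 The jump flow

Given $\phi\sim\mu$, observe a Poisson process on $\Xi\times[0,1]$ with intensity $k_\xi(\phi)N(d\xi)\,dt$. Let $W_{t,e}$ be the sum of the marks $z$ seen at $e$ up to time $t$. Then $W_1$ is the variable $W$ of Algorithm 1.

Let $\mathbb P_0$ be the law of the Poisson process with intensity $N\otimes dt$. The likelihood with respect to $\mathbb P_0$ is
$$L_t=\exp\Big(t\int(1-k_\xi)\,dN-\tfrac12\sum_eW_{t,e}\eta_e^2\Big).$$
So the conditional law of $\phi$ at time $t$ is
$$\mu_t\propto\exp\Big(-\sum_e\big[\tfrac12(a\beta_e+W_{t,e})\eta_e^2+(1-t)\beta_eV_0(\eta_e)\big]\Big).\tag{3}$$

**Lemma A.1.** *Let $f$ take values in a compact interval on which $\Phi$ is $C^1$. Put $B_\Phi(u,v)=\Phi(u)-\Phi(v)-\Phi'(v)(u-v)$. For almost every $t$,*
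$$\frac d{dt}\mathbb E\,\Phi(\mu_tf)=\mathbb E\int\mu_t(k_\xi)\,B_\Phi(\mu_t^\xi f,\mu_tf)\,N(d\xi).$$

*Proof.* Put $Y_t=\mu(L_t)$, $M_t=\mu_tf$ and $M_t^\xi=\mu_t^\xi f$. Then $\mathbb E\Phi(M_t)=\mathbb E_0[Y_t\Phi(M_t)]$. Between jumps,
$$\dot Y_t=Y_t\int(1-\mu_t(k_\xi))\,dN,\qquad\dot M_t=-\int\mu_t(k_\xi)(M_t^\xi-M_t)\,dN .$$
Under $\mathbb P_0$, the pair $(Y,M)$ jumps to $(Y\mu_t(k_\xi),M^\xi)$ at rate $N(d\xi)$. Adding the drift and jump terms, the generator applied to $Y\Phi(M)$ equals $Y\int\mu_t(k_\xi)B_\Phi(M^\xi,M)\,dN$. All terms are bounded, so Dynkin's formula applies. ∎

### A.3 The influence of one jump

**Lemma A.2.** *Let $q_e>0$, and let $\Lambda_e$ be finite measures with finite first moments. Define*
$$m\propto\exp\Big(-\sum_e\Big[\tfrac12q_e\eta_e^2+\int(1-e^{-z\eta_e^2/2})\Lambda_e(dz)\Big]\Big),\qquad H_e(R)=q_eR+\int\frac{zR\,\Lambda_e(dz)}{(1+zR)^{3/2}} .$$
*Let $\tilde N$ be a finite measure on $\Xi$, and let $K>0$ satisfy $\int z\,\tilde N(e,dz)\le2K\,H_e'(R)$ for all $e$ and $R$. Then, for every bounded $g$,*
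$$\operatorname{Var}_m\Big(\int g(\xi)k_\xi\,d\tilde N\Big)\le K\int g(\xi)^2\,m(k_\xi)\,d\tilde N .$$

*Proof.* The measure $m$ is a mixture of the laws $\mathcal N(0,\Delta_{q+S}^{-1})$. The mixing law $\nu(dS)$ has density proportional to $\det(\Delta_{q+S})^{-1/2}$ with respect to a product of compound Poisson laws. In particular,
$$m(k_{(e,z)})=\mathbb E(1+zR_e)^{-1/2}.\tag{4}$$

Fix $\xi=(e_0,w)$. The measure $m^\xi$ has the same form, with $q_{e_0}$ increased by $w$. Write $\mathbb E'$ for expectations of functions of the $R_e$ in this second mixture.

By the matrix determinant lemma, its mixing law is $\nu$ tilted by $(1+wR_{e_0}(q+S))^{-1/2}$. This function is nondecreasing in $S$, so by FKG the tilt makes $S$ stochastically larger. Increasing $q_{e_0}$ decreases each $R_e$ further. Hence
$$\mathbb E'F(R_e)\le\mathbb EF(R_e)\quad\text{for every }e\text{ and every continuous nondecreasing }F.\tag{5}$$

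For a density proportional to $e^{-U}$, integration by parts gives $\mathbb E\langle\phi,\nabla U\rangle=n$. Apply this to $m$ and to $m^\xi$, and use that $\eta_e\sim\mathcal N(0,R_e)$ given $S$. We obtain
$$\sum_e\mathbb EH_e(R_e)=n=\sum_e\mathbb E'H_e(R_e)+w\,\mathbb E'R_{e_0}.$$
The last term is at most one, by (2).

Put $U_e(R)=\int(1-(1+zR)^{-1/2})\tilde N(e,dz)$. Then $U_e'\le\frac12\int z\,\tilde N(e,dz)\le KH_e'$. By (4) and (5), $m^\xi(k_\zeta)\ge m(k_\zeta)$ for all $\zeta\in\Xi$. Applying (5) to $KH_e-U_e$ gives
$$\int|m^\xi(k_\zeta)-m(k_\zeta)|\,\tilde N(d\zeta)=\sum_e(\mathbb E-\mathbb E')U_e(R_e)\le K\sum_e(\mathbb E-\mathbb E')H_e(R_e)\le K .$$

Finally, $\operatorname{Cov}_m(k_\xi,k_\zeta)=m(k_\xi)\,(m^\xi(k_\zeta)-m(k_\zeta))$. Expand the variance as a double integral and use $|g(\xi)g(\zeta)|\le\frac12(g(\xi)^2+g(\zeta)^2)$. ∎

For $m=\mu_t$, equations (1) and (3) and the inequality $c\le a$ give
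$$H_e'(R)\ge\beta_e\big(ta+(1-t)H'(R)\big)\ge\beta_ec.\tag{6}$$

### A.4 Proof of Theorem 2.1

Let $f$ be bounded, and put
$$g(\xi)=\frac{\operatorname{Cov}_{\mu_t}(f,k_\xi)}{\mu_t(k_\xi)},\qquad I=\int g^2\,\mu_t(k_\xi)\,dN .$$
By (6), Lemma A.2 applies with $\tilde N=N$ and $K=b/(2c)$. Therefore
$$I=\operatorname{Cov}_{\mu_t}\Big(f,\int gk_\xi\,dN\Big)\le\big(KI\operatorname{Var}_{\mu_t}f\big)^{1/2},$$
so $I\le K\operatorname{Var}_{\mu_t}f$.

Let $u(t)=\mathbb E\operatorname{Var}_{\mu_t}f$. Lemma A.1 with $\Phi(x)=x^2$ gives $u'=-\mathbb EI\ge-Ku$. Thus $u(1)\ge e^{-K}u(0)$, and by density $\gamma\ge e^{-K}$.

Given $W$, the field is Gaussian with precision at least $a\Delta_\beta$. The Gaussian Poincaré inequality yields
$$\gamma\operatorname{Var}_\mu f\le\mathbb E\operatorname{Var}(f\mid W)\le a^{-1}\mathcal D(f).\tag{7}$$
This proves the theorem. Note that (7) does not require $c>0$. ∎

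### A.5 Proof of Theorem 2.2

Set $\omega(z)=(1+z/(a\beta_0))^{1/2}$ and $\varepsilon=\min\{1,c/(2b_*)\}$. Fix $t\le1-\varepsilon$ and write $m=\mu_t$. Let $f$ be bounded and bounded away from zero. Define
$$p=\frac{fm}{m(f)},\qquad x_\xi=p(k_\xi),\qquad y_\xi=m(k_\xi),\qquad I=\int\frac{(x_\xi-y_\xi)^2}{y_\xi}\,dN .$$
By (2) and (4), $y_\xi\ge1/\omega(z)$.

**Step 1: $I\le\frac4{3\varepsilon}\mathrm{KL}(p\,|\,m)$.** Let $g=\varepsilon(x-y)/y$, so that $-\varepsilon\le g\le\varepsilon\omega$. Put $T=\int gk_\xi\,dN$, and let $m_\theta\propto e^{\theta T}m$ for $\theta\in[0,1]$.

The measure $m_\theta$ has the form in Lemma A.2, with
$$\Lambda_e(dz)=\beta_e\big(1-t+\theta g(e,z)\big)\Lambda(dz).$$
This is a nonnegative measure because $t\le1-\varepsilon$. By (1) and (6), $H_e'\ge\beta_e(c-\varepsilon b_*)\ge\beta_ec/2$.

Apply Lemma A.2 with $\tilde N=\omega N$, $K=b_*/c$ and the bounded function $g/\omega$. Since $k_\xi\le1$ and $1/\omega\le y$,
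$$\operatorname{Var}_{m_\theta}T\le K\int\frac{g^2}\omega\,dN\le K\varepsilon^2I .$$
Taylor's formula gives $\log m(e^T)\le m(T)+K\varepsilon^2I/2$. Also $p(T)-m(T)=\varepsilon I$. By the variational formula for relative entropy and $K\varepsilon\le1/2$,
$$\mathrm{KL}(p\,|\,m)\ge p(T)-\log m(e^T)\ge\tfrac34\varepsilon I .$$

**Step 2: the flow.** For $\Phi(x)=x\log x$ we have $B_\Phi(u,v)\le(u-v)^2/v$. So the integral in Lemma A.1 is at most
$$m(f)\,I\le\frac4{3\varepsilon}\operatorname{Ent}_mf .$$
Integrate over $[0,1-\varepsilon]$ and use $\frac{4(1-\varepsilon)}{3\varepsilon}\le3b_*/c$. This gives
$$\operatorname{Ent}_\mu f\le e^{3b_*/c}\,\mathbb E\operatorname{Ent}_{\mu_{1-\varepsilon}}f .$$

**Step 3: the endpoint.** We have $V_0''\ge-b$ and $\varepsilon b\le c/2\le a/2$. So the potential of $\mu_{1-\varepsilon}$ has Hessian at least $\frac a2\Delta_\beta$. The Bakry–Émery criterion gives
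$$\operatorname{Ent}_{\mu_{1-\varepsilon}}(f^2)\le\tfrac4a\,\mu_{1-\varepsilon}\langle\nabla f,\Delta_\beta^{-1}\nabla f\rangle .$$
Apply Step 2 to $f^2$, take expectations, and remove the bounds on $f$ by approximation. ∎

### A.6 Proof of Corollary 2.1

The least eigenvalue of $\Delta_\beta$ is $\beta\lambda_L$. Theorems 2.1 and 2.2 therefore give the upper bounds on the Poincaré and log-Sobolev constants.

For the other direction, let $u$ be a corresponding unit eigenvector and put $\kappa=a\beta+W$. Then $\mathbb E\kappa_e=\beta\,\mathbb E[V'(\eta_e)/\eta_e]\le\beta(a+b)$. By Cauchy–Schwarz and Jensen's inequality,
$$\operatorname{Var}_\mu\langle u,\phi\rangle=\mathbb E\langle u,\Delta_\kappa^{-1}u\rangle\ge\frac1{(a+b)\beta\lambda_L}.$$
This bounds the spectral gap from above. It also bounds the log-Sobolev constant from below, since a log-Sobolev inequality implies a Poincaré inequality. ∎

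## B Proof of the Lower Bound

Since $c<0$, there are $0<R_1<R_2$ and $\theta>0$ with $\theta H(R_1)>1>\theta H(R_2)$. Define
$$\bar V(R)=\mathbb EV(\sqrt RZ),\qquad F(R)=\theta\bar V(R)-\tfrac12\log R .$$
Then $F'(R)=(\theta H(R)-1)/(2R)$, so $F'(R_1)>0>F'(R_2)$. Hence there are $\delta>0$ and a nondegenerate closed interval $J\subset(R_1,R_2)$ on which $F\ge\max\{F(R_1),F(R_2)\}+3\delta$.

Consider the density $\mu_\infty\propto\exp(-n\theta\bar V(|\phi|^2/n))$ on $\mathbb R^n$. Under it, $R=|\phi|^2/n$ has density proportional to $R^{-1}e^{-nF(R)}$. Let $p_-$ and $p_+$ be the probabilities that $R$ lies to the left and to the right of $J$. Comparing $J$ with small neighborhoods of $R_1$ and $R_2$ gives
$$\mu_\infty(R\in J)\le Ce^{-2\delta n}\min\{p_-,p_+\},$$
with $C$ independent of $n$.

Let $f$ be a fixed smooth function of $R$, equal to $0$ to the left of $J$ and to $1$ to the right. For large $n$,
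$$\operatorname{Var}_{\mu_\infty}f\ge p_-p_+\ge\tfrac13\min\{p_-,p_+\},\qquad\theta^{-1}\mathbb E_{\mu_\infty}|\nabla f|^2\le C'\mu_\infty(R\in J).$$
So the ratio of these two quantities exceeds $2e^{\delta n}$ for large $n$.

Fix such an $n$. Take independent $v_1,\dots,v_M\sim\mathcal N(0,I_n/n)$ and $\beta_e=n\theta/M$. As $M\to\infty$, almost surely $\Delta_\beta\to\theta I_n$, and the potential converges locally uniformly to $n\theta\bar V(|\phi|^2/n)$. Since $V\ge as^2/2$, dominated convergence gives $\mu\to\mu_\infty$ in total variation. Hence $\operatorname{Var}_\mu f\ge e^{\delta n}\mathcal D(f)$ for some finite design. The bound on $\gamma$ follows from (7). This proves Theorem 2.3. ∎

## C Proof of Uniqueness

Put $h(s)=sV'(s)$ and $H(R)=\mathbb Eh(\sqrt RZ)$. The function $H$ is continuous and strictly increasing in both cases of Assumption 3.1. In the first case, this holds because $h$ is nondecreasing in $|s|$ and vanishes only at $0$.

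Let $\eta$ be a zero-tilt phase. Given $\eta$, attach independent conductances $\kappa_e\sim e^{V(\eta_e)-\kappa\eta_e^2/2}\rho(d\kappa)$. Then
$$\mathbb E[\kappa_e\mid\eta]=V'(\eta_e)/\eta_e\le V''(0),\qquad\mathbb E[\kappa_e\eta_e^2\mid\eta]=h(\eta_e).\tag{8}$$
Let $B=\{-L,\dots,L\}^d$, let $E$ be the set of edges meeting $B$, and let $\psi$ denote the heights outside $B$. We use the design of gradients with zero boundary values on $B$. Define
$$G=\min\Big\{\sum_{e\in E}\kappa_e(\nabla_eu)^2:\ u=\psi\text{ outside }B\Big\},$$
and let $m$ be the gradient of the minimizer.

**Step 1: a coupling.** Let $\nu^0\propto\det(\Delta_\kappa)^{-1/2}\rho^{\otimes E}$ be the conductance law for zero boundary values. By the Gibbs property, the law of $\kappa$ given $\psi$ is proportional to $e^{-G/2}\nu^0$. Given $(\psi,\kappa)$, the field $\eta$ is Gaussian with mean $m$ and covariance $C(\kappa)=(\langle v_e,\Delta_\kappa^{-1}v_{e'}\rangle)_{e,e'}$.

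Since $G$ is nondecreasing in $\kappa$, FKG shows that $\nu^0$ stochastically dominates the law of $\kappa$. By Strassen's theorem we may couple $\kappa\le\kappa^0\sim\nu^0$. Then $C(\kappa)\succeq C(\kappa^0)$, so we can realize
$$\eta=m+\eta^0+\zeta .$$
Here, given $(\psi,\kappa,\kappa^0)$, the vectors $\eta^0$ and $\zeta$ are independent centered Gaussians with covariances $C(\kappa^0)$ and $C(\kappa)-C(\kappa^0)$. Thus $\eta^0$ is the gradient model with zero boundary values. Write $R_e=R_e(\kappa)$ and $R_e^0=R_e(\kappa^0)$. The conditional variance of $\zeta_e$ is $R_e-R_e^0\ge0$.

**Step 2: $\mathbb EG=o(L^d)$.** By the mean ergodic theorem, $(\phi_{je_i}-\phi_0)/j$ converges in $L^2$ as $j\to\infty$. A unit translation changes the numerator by at most two gradients, so the limit is translation invariant. By ergodicity and zero tilt, it is zero. Moving along the coordinate axes gives $\mathbb E(\phi_x-\phi_0)^2=o(|x|^2)$.

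Fix $\delta\in(0,1)$. Choose a cutoff $\chi$ with values in $[0,1]$ and $|\nabla\chi|\le C/(\delta L)$, equal to $0$ outside $B$ and to $1$ on $(1-\delta)B$. Use $u=\phi_0+(1-\chi)(\phi-\phi_0)$ in the definition of $G$. By (8),
$$\mathbb EG\le C\delta L^d+\frac C{\delta^2L^2}\sum_{|x|_\infty\le L+1}\mathbb E(\phi_x-\phi_0)^2=C\delta L^d+o(L^d).$$
Since $\delta$ is arbitrary, the claim follows.

**Step 3: equipartition.** By (2), (8) and $\sum_e\kappa_em_e^2=G$,
$$\sum_{e\in E}\mathbb Eh(\eta_e)=|B|+\mathbb EG,\qquad\sum_{e\in E}\mathbb EH(R_e^0)=|B| .$$

In the first case of Assumption 3.1, shifting a centered Gaussian makes its modulus stochastically larger. Hence $\mathbb E[h(\eta_e)\mid\psi,\kappa]\ge H(R_e)$.

In the second case, $h$ is even and $h''$ is bounded, as one sees by differentiating the formula in Assumption 2.1. Hence $\mathbb E[h(\eta_e)\mid\psi,\kappa]\ge H(R_e)-Cm_e^2$. Moreover $\sum_em_e^2\le G/a$, since $\kappa_e\ge a$.

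In both cases,
$$\sum_{e\in E}\mathbb E\big[H(R_e)-H(R_e^0)\big]\le C\,\mathbb EG=o(L^d),\tag{9}$$
and every summand is nonnegative.

**Step 4: conclusion.** The law of $\kappa_e>0$ depends only on the direction of $e$. So $\mathbb P(\kappa_e<1/M)\to0$ as $M\to\infty$, uniformly in $e$ and $L$. On the event $\kappa_e\ge1/M$, we have $R_e^0\le R_e\le M$ and $m_e^2\le M\kappa_em_e^2$.

Take $e$ uniformly at random in $E$. Step 2 shows that $m_e\to0$ in probability. Since $H$ is strictly increasing and continuous on $[0,M]$, (9) shows that $R_e-R_e^0\to0$ in probability. Therefore
$$|E|^{-1}\sum_{e\in E}\mathbb E\min\{1,|\eta_e-\eta_e^0|\}\longrightarrow0 .$$
Let $F$ be a bounded Lipschitz function of finitely many gradients. By translation invariance, $\mathbb EF(\eta)$ is the limit of the averages of $\mathbb EF(\eta^0)$ over translates of $F$ inside $B$. These averages do not depend on the phase, so the phase is unique.

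**Step 5: existence.** The determinant of $\Delta_\kappa$ is affine in $\kappa_e$, with nonnegative coefficients. So under $\nu^0$, the conditional law of $\kappa_e$ given the other conductances has a nondecreasing density with respect to $\kappa^{-1/2}\rho(d\kappa)$. It follows that
$$\mathbb E[1/\kappa_e^0]\le\frac{\int\kappa^{-3/2}\,d\rho}{\int\kappa^{-1/2}\,d\rho}=\frac{\int s^2e^{-V}ds}{\int e^{-V}ds}=:K<\infty .$$
The matrix $\operatorname{diag}(\kappa)^{1/2}C(\kappa)\operatorname{diag}(\kappa)^{1/2}$ is an orthogonal projection. Hence $\mathbb E(\sum_eg_e\eta_e^0)^2\le K\sum_eg_e^2$ for every $g$.

The translation averages of the zero-boundary laws are therefore tight. The Gibbs kernels are continuous in the boundary values, so any limit point is a translation-invariant gradient Gibbs measure satisfying the same bound. That bound forces spatial averages of the gradients to vanish in $L^2$. Almost every ergodic component is then a zero-tilt phase. This proves Theorem 3.1. ∎
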